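# Asymptotic Equivalence of Ranks and Gaussian White Noise for Copulas

Claude

*Autonomous unpublished manuscript*

We identify the limit experiment of nonparametric copula inference. Over Hölder neighbourhoods of a copula $C_0$ that reach far beyond contiguous alternatives, observing the ranks is asymptotically equivalent, in Le Cam's sense, to observing $\sqrt n(C-C_0)+\mathbb Z$, where $\mathbb Z$ is the weak limit of the empirical copula process. The smoothness required, $s>d/2$, cannot be lowered. Gaussian, Student and Clayton copulas are allowed as $C_0$, for departures away from the boundary. For densities bounded above and below, a global equivalence with white noise holds as well. We deduce the optimal power of rank-based goodness-of-fit tests. Under a parametric null hypothesis, we transform the ranks into a process that converges to white noise in total variation, so that every statistic of this process can be calibrated, whether or not it has a limit law.

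*AMS subject classifications:* Primary 62B15, 62G10; secondary 62H05.

*Keywords:* Asymptotic equivalence, copula, empirical copula process, goodness-of-fit test, ranks, white noise.

## 1. Introduction

This paper determines what the ranks of a large sample say about its copula when no parametric form is assumed. Consider $n$ independent copies of a random vector in $\mathbb R^d$, $d\ge2$, with continuous margins and copula $C$, and let $\mathbb C_n$ be the empirical copula. Goodness-of-fit (GOF) tests of $\mathrm H_0:C=C_0$ are usually built on $\mathbb Z_n=\sqrt n(\mathbb C_n-C_0)$. Under $\mathrm H_0$ and mild regularity, this process converges weakly to
$$\mathbb Z(u)=\mathbb B(u)-\sum_{j=1}^d\partial_jC_0(u)\,\mathbb B(1,\dots,1,u_j,1,\dots,1),\tag{1.1}$$
where $\mathbb B$ is a $C_0$-Brownian bridge (Fermanian et al., 2004; Segers, 2012).

Fermanian, Radulović and Wegkamp (2015) observed that the classical tests do poorly when the difference between two copula densities is spread over many regions. They proposed the asymptotic total variation (ATV) statistic
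$$\sup_{B_1,\dots,B_{L_n}}\sum_{k=1}^{L_n}|\mathbb Z_n(B_k)|,\tag{1.2}$$
with disjoint boxes $B_k$, and validated its bootstrap for $L_n$ of order $(\log n)^\gamma$, $\gamma<1$. Two questions lie behind that work. How much power can any rank test have against such departures? And how can arbitrarily rich statistics be calibrated? Weak convergence answers neither, because it does not control features whose scale shrinks with $n$.

The goal of this paper is to answer both by approximating the whole statistical experiment. Theorem 1 states that the ranks are asymptotically equivalent to a single observation of
$$\sqrt n\,(C-C_0)(u)+\mathbb Z(u),\qquad u\in(0,1)^d,\tag{1.3}$$
uniformly over densities of smoothness $s>d/2$ within $o(n^{-1/4})$ of the null density. Each of the two observations can be simulated from the other, without knowledge of $C$, with vanishing error in total variation. Every testing or estimation problem with bounded loss therefore has the same asymptotic solution in both. Theorem 2 shows that this fails for $s\le d/2$, and Theorem 3 is a global version.

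The closest earlier results concern contiguous alternatives. Local asymptotic normality of the rank likelihood was proved by Bickel and Ritov (1997) for transformation models and by Hoff, Niu and Wellner (2014) for Gaussian copulas; see also Hallin and Werker (2003), Segers et al. (2014) and Hoff and Basu (2026). Can, Einmahl and Laeven (2020) obtain a distribution-free copula GOF process in the sense of weak convergence. Gayraud and Tribouley (2011) study separation rates for copula densities. Nonparametric equivalence with white noise was established for univariate densities by Nussbaum (1996), refined by Brown et al. (2004) and Ray and Schmidt-Hieber (2018), and proved for multivariate regression by Reiß (2008). These arguments rely on independent observations, which ranks are not.

We restore independence by giving the margins a small, smooth, random perturbation, under which the order statistics become almost independent of the ranks. Monotone changes of scale have been used to reduce tests to rank tests through Ramsey's theorem (see Diakonikolas et al., 2024). Those changes are extremely irregular, whereas ours preserve the smoothness that a Gaussian approximation needs.

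Section 2 states the equivalence theorems. Section 3 treats parametric null hypotheses and obtains a version of (1.2) with no restriction on $L_n$. Section 4 computes optimal power. Section 5 contains the proofs, and the appendices supply the multivariate form of Nussbaum's theorem that they use.

## 2. The Gaussian Limit Experiment

**Notations.** We write $c$ for the density of $C$, $R$ for the $n\times d$ matrix of ranks, and $Q_\tau=[\tau,1-\tau]^d$. The Hölder norm of order $s$ on a cube $Q$ is $\|\cdot\|_{C^s(Q)}$, and $\|P-P'\|_{TV}=\sup_B|P(B)-P'(B)|$. For experiments $\mathcal E=(P_c)$ and $\mathcal F=(P'_c)$ with a common parameter set, put
$$\delta(\mathcal E,\mathcal F)=\inf_{\mathsf M}\sup_c\|\mathsf MP_c-P'_c\|_{TV},\qquad \Delta(\mathcal E,\mathcal F)=\delta(\mathcal E,\mathcal F)\vee\delta(\mathcal F,\mathcal E),$$
where $\mathsf M$ ranges over Markov kernels. Two sequences of experiments are *asymptotically equivalent* if $\Delta\to0$. White noise on a Hilbert space is the isonormal Gaussian process $W$. To observe $g+W$ on a closed subspace is to observe $\langle g,f\rangle+W(f)$ for all $f$ in that subspace.

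**Assumptions.** Fix $s>0$, $M>0$ and $0\le\tau<1/2$. Let $\Sigma$ be the set of copula densities that satisfy (C1) and (C2).

**(C1)** The density $c$ is positive and continuously differentiable on $(0,1)^d$, and for all $j$ and $0<u_j<1$,
$$I_j(u_j):=\int(\partial_j\log c)^2\,c\,du_{-j}\le\frac{M^2}{u_j^2(1-u_j)^2}.$$

**(C2)** $\|\log c\|_{C^s(Q_{\tau/2})}\le M$.

The local theorem also involves a centre $c_0$ and a radius $\eta_n$.

**(C3)** The density $c_0$ belongs to $\Sigma$ and to $C^s(Q_\sigma)$ for every $\sigma>0$, and $\eta_n=o(n^{-1/4})$.

Set
$$\Sigma_n=\{c\in\Sigma:\ c=c_0\text{ outside }Q_\tau,\ \|c-c_0\|_\infty\le\eta_n\}.$$

**Remark.** For $\tau=0$ and $s>1$, (C2) implies (C1), and departures may occur anywhere in the cube. This is the usual setting of equivalence theory and covers, for instance, Frank and Plackett copulas.

With $\tau>0$, unbounded densities are allowed. Indeed, $I_j(u)$ is the Fisher information about $u$ in the conditional law given $U_j=u$. After a change of variables, this law has a simple form for the standard families.

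- For a Gaussian copula it is a location family with parameter linear in $\Phi^{-1}(u)$.
- For a Clayton copula with $\theta>0$ it is a scale family with scale $u^{-\theta}$.
- For a Student copula it has location linear in the quantile $x$ of $u$, and scale proportional to $(\nu+x^2)^{1/2}$.

In each case (C1) follows from the chain rule.

Let $\mathcal R_n$ be the experiment of observing $R$, and $\mathcal Z_n$ that of observing (1.3).

**Theorem 1.** *Let $s>d/2$ and assume (C3). Then $\Delta(\mathcal R_n,\mathcal Z_n)\to0$ over the parameter sets $\Sigma_n$.*

When $s>d/2$, the radius $\eta_n$ may exceed the rate $(\log n/n)^{s/(2s+d)}$ at which the density can be estimated. The signal in (1.3) is then unbounded and the alternatives are far from contiguous.

**Theorem 2.** *Let $s\le d/2$, $\tau=0$, $c_0=1$ and $\eta_n\ge n^{-1/2}$. Then $\liminf_n\delta(\mathcal R_n,\mathcal Z_n)>0$ over $\Sigma_n$, for every $M>0$.*

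The global theorem needs no centre. Put $e_k(x)=\sqrt2\cos(\pi kx)$ and $\psi_k(x)=\int_0^xe_k$. For $3\le m\le n^{1/5}$, let $\Lambda_m$ be the law of $a=(a_1,\dots,a_d)$, where $a_j=\sum_{k=1}^m\xi_{jk}\psi_k$ and the $\xi_{jk}$ are independent with density
$$\lambda_m(x)=m^{-1/2}\cos^2\{\pi x/(2\sqrt m)\},\qquad |x|\le\sqrt m .$$
The Fisher information of $\lambda_m$ for location is $\pi^2/m$. Define
$$F_j(x)=x+n^{-1/2}a_j(x),\qquad h_{c,a}(x)=c\big(F_1(x_1),\dots,F_d(x_d)\big)\prod_jF_j'(x_j).\tag{2.1}$$
Since $|F_j'-1|\le\sqrt2/m\le1/2$, the function $h_{c,a}$ is a density with copula $C$ and margins $F_j$. The score of this change of margins is
$$S_ca(x)=\sum_j\{a_j'(x_j)+a_j(x_j)\,\partial_j\log c(x)\}.\tag{2.2}$$
Let $\mathcal G_n$ be the experiment of observing $2\sqrt{n\,h_{c,a}}+W$ on $L^2(Q_\tau)$, where $a\sim\Lambda_m$ is independent of $W$ and is not observed.

**Theorem 3.** *Let $s>d/2$, $m=m_n\to\infty$ and $m^{2s+3}\le n$. Then $\delta(\mathcal R_n,\mathcal G_n)\to0$ over all of $\Sigma$. If $\tau=0$, then $\Delta(\mathcal R_n,\mathcal G_n)\to0$.*

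For $\tau=0$, the ranks thus amount to the square root of the copula density, observed in white noise after a slight warping of each axis.

## 3. Parametric hypothesis

We now test whether $c\in\{c_\theta:\theta\in\Theta\}$, where $\Theta\subset\mathbb R^p$ is open. Let $m=m_n\to\infty$ with $m_n=n^{o(1)}$. We construct a process $\widehat W_n$ from the ranks in three steps.

1. Compute an estimator $\hat\theta$ from the ranks within the first $\lceil n^{3/4}\rceil$ observations.
2. Apply the kernel of Theorem 3 to the ranks within the other $n'$ observations, and call the output $\mathbb Y$.
3. Let $\Pi_\theta$ be the orthogonal projection of $L^2(Q_\tau)$ onto the span of the functions $\partial\sqrt{c_\theta}/\partial\theta_l$ and $\sqrt{c_\theta}\,S_{c_\theta}a$, $a\in\operatorname{supp}\Lambda_m$. With an independent white noise $W'$, set
$$\widehat W_n=(I-\Pi_{\hat\theta})\big(\mathbb Y-2\sqrt{n'c_{\hat\theta}}\,\big)+\Pi_{\hat\theta}W'.$$

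The last step follows Durbin's (1961) idea of replacing the estimated components by fresh noise. We study $\widehat W_n$ under a sequence of copula densities $c_n$.

**(C4)** The map $\theta\mapsto\sqrt{c_\theta}\in C^1(Q_{\tau/2})$ is twice continuously differentiable.

**(C5)** The densities $c_n$ and $c_{\theta_0}$ belong to $\Sigma$, $\sup_{Q_{\tau/2}}|c_n-c_{\theta_0}|=o(n^{-1/4})$, and $\hat\theta-\theta_0=o_p(n^{-1/4})$ under $c_n$.

Under the null hypothesis, any root-$n$ consistent method gives $\hat\theta-\theta_0=O_p(n^{-3/8})$, which suffices.

**Theorem 4.** *Let $s>d/2$ and assume (C4) and (C5). The total variation distance between the conditional laws, given $\hat\theta$, of*
$$\widehat W_n\qquad\text{and}\qquad 2\sqrt n\,(I-\Pi_{\hat\theta})\big(\sqrt{c_n}-\sqrt{c_{\theta_0}}\big)+W$$
*tends to zero in probability. Here $W$ is a white noise independent of $\hat\theta$.*

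The drift is the entire departure from the null on $Q_\tau$, less its projection on at most $p+dm$ nuisance scores. Taking $c_n=c_{\theta_0}$ gives the following.

**Corollary 5.** *Under the null hypothesis and the conditions of Theorem 4, $\|\mathcal L(\widehat W_n)-\mathcal L(W)\|_{TV}\to0$. Hence, for every sequence of measurable functionals $\Psi_n$,*
$$\sup_t\big|\mathbb P\{\Psi_n(\widehat W_n)\le t\}-\mathbb P\{\Psi_n(W)\le t\}\big|\to0 .$$

In particular, the ATV statistic (1.2) computed from $\widehat W_n$ has distribution-free critical values for every sequence $L_n$.

**Remark.** The kernel in Step 2 is randomized, and part of it comes from a coupling argument. We make no claim about its computational cost or its accuracy in small samples.

## 4. Applications

We return to $\mathrm H_0:C=C_0$. Let $\mathbb H$ be the space of centred functions in $L^2(C_0)$, and put
$$\mathbb V=\{v\in\mathbb H:\ v=0\text{ outside }Q_\tau,\ \mathbb E_0[v\mid U_j]=0\text{ for all }j\}.$$
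For $c\in\Sigma_n$, the function $v_c=\sqrt n(c/c_0-1)$ lies in $\mathbb V$. Let $\mathbb A$ be the Hilbert space of $d$-tuples $a$ of absolutely continuous functions that vanish at $0$ and $1$, with $\|a\|^2=\sum_j\int(a_j')^2<\infty$. Write $S=S_{c_0}$.

For $A\subset\Sigma_n$, let $\beta_n(A)$ be the largest worst-case power over $A$ of a rank test of level $\alpha\in(0,1)$. Put $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Corollary 6.** *Assume the conditions of Theorem 1, and let $A_n\subset\Sigma_n$ be arbitrary.*

*(a) The power $\beta_n(A_n)$ differs by $o(1)$ from its counterpart in the model (1.3). In particular, uniformly in $c\in\Sigma_n$,*
$$\beta_n(\{c\})=\Phi\Big(\min_{a\in\mathbb A}\|v_c-Sa\|-z_\alpha\Big)+o(1).$$

*(b) Rank tests of $c_0$ against $A_n$ with both error probabilities tending to zero exist if and only if such tests exist when the margins are known.*

*(c) Let $\phi_1,\dots,\phi_{L_n}\in\mathbb V$ be orthonormal, possibly depending on $n$, and suppose that*
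$$A_n=\Big\{c_0\Big(1+r_nL_n^{-1/2}\sum_k\epsilon_k\phi_k\Big):\epsilon_k=\pm1\Big\}.$$
*If $L_n\to\infty$ and $nr_n^2/\sqrt{2L_n}\to\mu\in(0,\infty)$, then $\beta_n(A_n)\to\Phi(\mu-z_\alpha)$.*

Part (b) transfers separation rates and sharp detection boundaries from known to unknown margins.

Part (c) describes the situation that motivated (1.2). Take the $c_0\phi_k$ proportional to rescaled copies of a smooth bump with vanishing margins, one on each box of a regular partition of $Q_\tau$. For $M$ large and $\eta_n=n^{-2s/(4s+d)}$, the alternatives lie in $\Sigma_n$ as long as $L_n=o(n^{2d/(4s+d)})$. Their total variation distance from the null is of order $r_n$. Detection thus begins at distance $L_n^{1/4}n^{-1/2}$, for polynomially many boxes.

## 5. Proofs

The letter $K$ denotes constants that do not depend on $n$, $m$ or $c$, unless a subscript says otherwise. The Hellinger distance is $H(P,P')=\|\sqrt p-\sqrt{p'}\|_2$. It dominates the total variation distance, and $H^2$ is jointly convex and subadditive over products. The laws of $g+W$ and $g'+W$ are within $\|g-g'\|$ in total variation. Note that $s>d/2$ implies $s>1$.

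We write $[x]_\sigma$ for the point of $Q_\sigma$ nearest to $x$, and call it $x$ *censored at level $\sigma$*. The functions in $\mathbb H$ that depend only on $[x]_\sigma$ form a closed subspace $\mathbb H_\sigma$, and $\mathbb H_0=\mathbb H$.

### 5.1. Proof of preliminary results

The first lemma concerns one margin, so we drop the index $j$. Let $U_1,\dots,U_n$ be independent uniform variables, independent of $\xi$. Let $U_{(\cdot)}$ be their vector of order statistics, and put $Y_l=F^{-1}(U_l)$. For a probability vector $w$, put $|u|_w^2=n\sum_iw_iu_i^2$.

**Lemma 7.** *Let $(\mathsf P_u)_{u\in\mathbb R^n}$ be laws on a Euclidean space with $\|\mathsf P_u-\mathsf P_{u'}\|_{TV}\le|u-u'|_w$. For $3\le m\le n^{1/5}$ and an absolute constant $K$,*
$$\mathbb E\,\big\|\mathbb E[\mathsf P_{U_{(\cdot)}}\mid Y]-\mathbb E[\mathsf P_{U_{(\cdot)}}]\big\|_{TV}\le K/\sqrt m .$$

*Proof.* Put $f=F'$ and $t_i=i/n$. For $k\le m$ and $z\in\mathbb R^m$, define
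$$\zeta_k=\xi_k-n^{-1/2}\sum_le_k(Y_l),\qquad u(z)_i=t_i+n^{-1/2}\sum_{k\le m}z_k\psi_k(t_i).$$
We show that $U_{(\cdot)}$ is close to $u(\zeta)$, and that $\zeta$ is nearly standard normal given $Y$.

*Step 1.* Let $\alpha_n=\sqrt n(F-\mathbb F_n)$, where $\mathbb F_n$ is the empirical distribution function of the $Y_l$. Then $\sqrt n(U_{(i)}-t_i)=\alpha_n(Y_{(i)})$, and $-\alpha_n\circ F^{-1}$ is the uniform empirical process.

We have $|F(t_i)-t_i|\le m/\sqrt n\le n^{-3/10}$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $|U_{(i)}-t_i|\le n^{-3/10}$ except with probability $2\exp(-2n^{2/5})$. The oscillation modulus of the uniform empirical process at $2n^{-3/10}$ has second moment $O(n^{-3/10}\log n)$, by Bernstein's inequality and a union bound over a grid of mesh $1/n$. Since $|\alpha_n|\le\sqrt n$, it follows that $\mathbb E\{\alpha_n(Y_{(i)})-\alpha_n(t_i)\}^2\le K/m$.

Next, the expansion $\mathbf 1_{[0,t]}=t+\sum_{k\ge1}\psi_k(t)e_k$ gives
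$$\alpha_n(t)-\sum_{k\le m}\zeta_k\psi_k(t)=-n^{-1/2}\sum_l\rho_t(Y_l),\qquad\rho_t=\sum_{k>m}\psi_k(t)e_k .$$
The function $\rho_t$ is orthogonal to $f$. So, given $\xi$, the summands are independent and centred, with variance at most $\frac32\sum_{k>m}\psi_k(t)^2\le K/m$. Altogether,
$$\mathbb E\,|U_{(\cdot)}-u(\zeta)|_w^2\le K/m.\tag{5.1}$$

*Step 2.* Given $Y$, the vector $\zeta$ is a translate of $\xi$. Its conditional density $p$ is proportional to $\prod_k\lambda_m(\xi_k)\prod_lf(Y_l)$, and is $C^1$ with compact support. The vector $\Gamma=\nabla\log p(\zeta)+\zeta$ has coordinates
$$\Gamma_k=\frac{\lambda_m'}{\lambda_m}(\xi_k)+n^{-1/2}\sum_l\Big\{e_k(Y_l)\Big(\frac1{f(Y_l)}-1\Big)+n^{-1/2}\xi_k\Big\}.$$
Given $\xi$, the terms in braces are centred and independent over $l$. Hence, for every unit vector $b$,
$$\mathbb E(b\cdot\Gamma)^2\le\pi^2/m+\sup\,(1-f)^2/f\le K/m .$$
Consider the seminorm $\|z\|_*=|u(z)-u(0)|_w$. As $\sum_k\psi_k(t)^2\le1/4$, we get
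$$\mathbb E\|\Gamma\|_*^2\le K/m.\tag{5.2}$$

*Step 3.* We use Stein's method in the form of Barbour (1990). Let $\gamma$ be standard normal in $\mathbb R^m$, and let $\varphi$ be smooth, with bounded derivatives, and 1-Lipschitz for $\|\cdot\|_*$. With $(T_t)$ the Ornstein–Uhlenbeck semigroup, the function $g=\int_0^\infty\{T_t\varphi-\mathbb E\varphi(\gamma)\}\,dt$ solves
$$z\cdot\nabla g-\sum_k\partial_k^2g=\varphi-\mathbb E\varphi(\gamma).$$
Since $\nabla T_t\varphi=e^{-t}T_t\nabla\varphi$, we have $|b\cdot\nabla g|\le\|b\|_*$ for all $b$. Integration by parts against $p$ yields
$$\big|\mathbb E[\varphi(\zeta)\mid Y]-\mathbb E\varphi(\gamma)\big|=\big|\mathbb E[\Gamma\cdot\nabla g(\zeta)\mid Y]\big|\le\mathbb E[\|\Gamma\|_*\mid Y].$$
By mollification, the bound holds for every 1-Lipschitz $\varphi$. In particular it holds for $\varphi(z)=\mathsf P_{u(z)}(B)$, for every Borel set $B$. Therefore
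$$\big\|\mathbb E[\mathsf P_{U_{(\cdot)}}\mid Y]-\mathbb E[\mathsf P_{u(\gamma)}]\big\|_{TV}\le\mathbb E\big[\,|U_{(\cdot)}-u(\zeta)|_w+\|\Gamma\|_*\bigm|Y\big].$$
Take expectations and apply (5.1), (5.2) and the triangle inequality. ∎

Let $(U_{ij})$ be a sample from $c$ with ranks $R$, let $a\sim\Lambda_m$ be independent of it, and put $X_{ij}=F_j^{-1}(U_{ij})$. Given $a$, the rows $X_i$ are a sample from $h_{c,a}$. The law of the vector of order statistics of one column does not depend on $c$. Draw $d$ independent vectors from this law, independently of $R$, and arrange them according to $R$. This gives an array $\widetilde X$ that is a randomized function of the ranks.

**Proposition 8.** *Let $s>1$, and let either $0<\sigma<1/2$ or $\sigma=\tau=0$. For $3\le m\le n^{1/5}$ and $c\in\Sigma$,*
$$\big\|\mathcal L\big([\widetilde X_i]_\sigma,\ i\le n\big)-\mathcal L\big([X_i]_\sigma,\ i\le n\big)\big\|_{TV}\le K_\sigma/\sqrt m .$$

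*Proof.* Suppose first that $\sigma>0$. We may assume that $n$ is large. Put $k=\lceil n\sigma/4\rceil$ and $k'=n+1-k$. Let $R^\circ$ be obtained from $R$ by merging, in each column, the ranks below $k$ into one value and the ranks above $k'$ into another. Let $Y^j$ be the vector of order statistics of column $j$ of $X$ with indices $k,\dots,k'$.

Outside an event of exponentially small probability, every column of $(U_{ij})$ satisfies
$$U_{(k)},\ 1-U_{(k')}\in(\sigma/8,\sigma/2).\tag{5.3}$$
In that case the censored sample is a function of $(R^\circ,Y^1,\dots,Y^d)$, because $F_j'\ge1/2$. The same holds for $\widetilde X$. It therefore suffices to show that, for each $j$, the joint law of $Y^j$ and $(R^\circ,(Y^l)_{l\ne j})$ is within $K_\sigma/\sqrt m$ of the product of their laws. The $Y^j$ can then be replaced by independent copies one at a time.

Fix $j$. Sort the rows of $(U_{il})$ by column $j$ of $R^\circ$, breaking ties by row index, and delete column $j$. Call the result $V$. By exchangeability, column $j$ of $R^\circ$ and $(a_l)_{l\ne j}$ are jointly independent of $(V,Y^j)$. Together with $V$ they determine $(R^\circ,(Y^l)_{l\neq j})$. So we need only show that $V$ and $Y^j$ are nearly independent.

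Condition on $a_j$ and on the order statistics $u_k,\dots,u_{k'}$ of column $j$ of $(U_{il})$. The rows of $V$ are then independent. For $k\le i\le k'$, row $i$ has the law $c(\cdot\mid u_i)$ of $U_{-j}$ given $U_j=u_i$. The first $k-1$ rows have law $\int_0^1c(\cdot\mid tu_k)\,dt$, and the last $k-1$ have the symmetric form.

By (C1) and Minkowski's inequality,
$$H\big(c(\cdot\mid u),c(\cdot\mid u')\big)\le\tfrac M2|\operatorname{logit}u-\operatorname{logit}u'| .$$
The two mixtures obey the same bound, by convexity of $H^2$ and because $|\operatorname{logit}(tu)-\operatorname{logit}(tu')|\le|\operatorname{logit}u-\operatorname{logit}u'|$.

Let $\mathsf P_u$ be the product of these $n$ laws, with each $u_i$ truncated to $[\sigma/8,1-\sigma/8]$. On (5.3), the truncation has no effect. Subadditivity gives $\|\mathsf P_u-\mathsf P_{u'}\|_{TV}\le K_\sigma|u-u'|_w$, where $w_k=w_{k'}=k/n$, $w_i=1/n$ for $k<i<k'$, and $w_i=0$ otherwise. Lemma 7 now gives the claim, since conditioning on $Y^j$ instead of the whole column can only decrease its left side.

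If $\sigma=\tau=0$, then $I_j\le M^2$ by (C2). The same proof applies with $k=1$ and truncation to $[0,1]$, and (5.3) is not needed. ∎

Next we describe the model (1.3). For $u\in(0,1)^d$, put
$$\chi_u(x)=\mathbf 1\{x\le u\}-C_0(u)-\sum_j\partial_jC_0(u)\,(\mathbf 1\{x_j\le u_j\}-u_j),$$
and let $\mathbb G\subset\mathbb H$ be the closed span of the $\chi_u$. The process $W(\chi_u)$ has the law of $\mathbb Z$, and $\langle v_c,\chi_u\rangle=\sqrt n(C-C_0)(u)$. Thus $\mathcal Z_n$ is the experiment of observing $v_c+W$ on $\mathbb G$.

**Lemma 9.** *(a) If $c_0$ satisfies (C1), then $S:\mathbb A\to\mathbb H$ is bounded and bounded below, and $S\mathbb A=\mathbb G^\perp$.*

*(b) If $c_0\in\Sigma$ and $s>1$, there is a Hilbert–Schmidt operator $D:\mathbb V\to\mathbb H$, with range orthogonal to $\mathbb V$, such that $v+Dv\in\mathbb G\cap\mathbb H_\tau$ for all $v\in\mathbb V$.*

*Proof.* (a) Boundedness follows from (C1) and Hardy's inequality. Since $c_0Sa=\sum_j\partial_j(a_jc_0)$ and $c_0$ has uniform margins,
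$$\int_{[0,u]}Sa\,dC_0=\sum_ja_j(u_j)\,\partial_jC_0(u).\tag{5.4}$$
Letting $u_l\to1$ for $l\ne j$ gives $\mathbb E_0[Sa\mid U_j]=a_j'(U_j)$. Hence $Sa$ is centred, $\|a\|^2\le d\|Sa\|^2$, and $Sa\perp\chi_u$.

Conversely, let $g\in\mathbb H$ be orthogonal to every $\chi_u$, and put $a_j(t)=\mathbb E_0[g\mathbf 1\{U_j\le t\}]$. Then $a\in\mathbb A$, and $\int_{[0,u]}g\,dC_0$ equals the right side of (5.4) for all $u$. So $g=Sa$.

(b) Put $Dv(x)=\sum_j\rho_j(x_j)$, where
$$\rho_j'(t)=\mathbb E_0[v\,\partial_j\log c_0\mid U_j=t],\qquad\int_0^1\rho_j=0.$$
The function $\rho_j'$ vanishes outside $[\tau,1-\tau]$, and $I_j$ is bounded on that interval. Hence $v+Dv\in\mathbb H_\tau$ and $\|\rho_j'\|_2\le K\|v\|$. Integration is a Hilbert–Schmidt operator on $L^2[0,1]$, so $D$ is Hilbert–Schmidt. Its range consists of additive functions, which are orthogonal to $\mathbb V$. Finally,
$$\langle v+Dv,Sa\rangle=\sum_j\int(a_j\rho_j'+a_j'\rho_j)=0,$$
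so $v+Dv\in\mathbb G$ by (a). ∎

**Lemma 10.** *Assume the conditions of Theorem 1, and fix $m$ and $0\le\sigma\le\tau$. With parameter $(c,a)\in\Sigma_n\times\operatorname{supp}\Lambda_m$, a sample of size $n$ from $h_{c,a}$, censored at level $\sigma$, is asymptotically equivalent to $v_c+Sa+W$ observed on $\mathbb H_\sigma$.*

*Proof.* All remainders below are uniform in $(c,a)$ and measured in $L^2(dx)$. For a bounded $g\in\mathbb H$, put $p[g]=c+n^{-1/2}c_0g$. This is a density for large $n$. Since $\sqrt n\,\eta_n^2\to0$,
$$2\sqrt n\big(\sqrt{p[g]}-\sqrt{c_0}\big)=\sqrt{c_0}\,(v_c+g)+o(1).\tag{5.5}$$

We first linearize $h_{c,a}$. For $0\le t\le n^{-1/2}$, the operator
$$\mathcal U_t\phi(x)=\phi\big((x_j+ta_j(x_j))_j\big)\prod_j(1+ta_j'(x_j))^{1/2}$$
is unitary on $L^2(dx)$. With $\mathcal U=\mathcal U_{1/\sqrt n}$ we have $\sqrt{h_{c,a}}=\mathcal U\sqrt c$. Put $\|\phi\|_\star=\|\phi\|_2+\sum_j\|x_j(1-x_j)\partial_j\phi\|_2$. Differentiating in $t$ and using $|a_j(x)|\le K_mx(1-x)$ gives
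$$\sqrt n\,\|(\mathcal U-I)\phi\|_2\le K_m\|\phi\|_\star .$$
For $\phi\in C^1$ with compact support in $(0,1)^d$, Taylor's formula gives $2\sqrt n(\mathcal U-I)\phi\to\sum_j(2a_j\partial_j\phi+a_j'\phi)$. This extends to every $\phi\in C^1$ with $\|\phi\|_\star<\infty$. Indeed, such a $\phi$ is the $\|\cdot\|_\star$-limit of $\phi\prod_j\omega(\operatorname{logit}(x_j)/L)$ as $L\to\infty$, for a smooth cutoff $\omega$ equal to one near zero.

Now $\|\sqrt{c_0}\|_\star<\infty$ by (C1), and $\|\sqrt c-\sqrt{c_0}\|_{C^1}\to0$ by interpolation between $C^0$ and $C^s$. With (5.5) for $g=0$, this gives
$$2\sqrt n\big(\sqrt{h_{c,a}}-\sqrt{c_0}\big)=\sqrt{c_0}\,(v_c+Sa)+o(1).\tag{5.6}$$

Let $E_\sigma$ denote conditional expectation given $[x]_\sigma$ under $C_0$, and fix $\varepsilon>0$. The parameter $a$ ranges over a bounded finite-dimensional set. We can therefore choose $g_a,\tilde g_a\in\mathbb H$, linear in $a$, with $g_a$ bounded, $\tilde g_a$ smooth with compact support in $(0,1)^d$, and
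$$\|g_a-Sa\|\le\varepsilon,\qquad\|\tilde g_a-E_\sigma g_a\|\le\varepsilon.$$

By (5.5) and (5.6), replacing $h_{c,a}$ by $p[g_a]$ changes the law of the sample by at most $\varepsilon+o(1)$. The censored samples from $p[g_a]$ and $p[E_\sigma g_a]$ have the same law. For the second family the censored sample is sufficient, because $p[E_\sigma g_a]/c_0$ is a function of $[x]_\sigma$. At a further cost of $\varepsilon+o(1)$, we pass to the uncensored sample from $p[\tilde g_a]$.

The densities $p[\tilde g_a]$ equal $c_0$ outside a fixed cube, on which their logarithms are bounded in $C^s$. By Proposition 11(b) and (5.5), this sample is asymptotically equivalent to $v_c+\tilde g_a+W$ on $L^2(C_0)$. That is within $2\varepsilon$ of $v_c+E_\sigma Sa+W$, for which the restriction to $\mathbb H_\sigma$ is sufficient. Let $\varepsilon\to0$. ∎

### 5.2. Proof of Theorem 1

Write $\mathbb G_\sigma=\mathbb G\cap\mathbb H_\sigma$ and $\mathbb Y=v+W$, with $v\in\mathbb V$. We use the following estimator twice. Let $B:\mathbb V\to\mathbb H$ be Hilbert–Schmidt, and let $(g_k)$ be an orthonormal basis of the closure of its range. By Lemma 9(b),
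$$\hat b=\sum_k\mathbb Y\big((I+D)B^*g_k\big)\,g_k=Bv+\varepsilon_B,\qquad\mathbb E\|\varepsilon_B\|^2\le K\|B\|_{HS}^2 .\tag{5.7}$$
The estimator $\hat b$ uses only the restriction of $\mathbb Y$ to $\mathbb G_\tau$. Its error $\varepsilon_B$ is a function of the noise on $\mathbb G_\tau$ and does not involve $v$.

*From the ranks to (1.3).* Take $0<\sigma\le\tau$, or $\sigma=0$ if $\tau=0$. By Proposition 8 and Lemma 10, we can generate $v_c+Sa+W$ on $\mathbb H_\sigma$ from the ranks, with $a\sim\Lambda_m$ and error $K_\sigma/\sqrt m+o(1)$. Restriction to $\mathbb G_\sigma$ removes $Sa$. Since $m$ is arbitrary, $v_c+W$ on $\mathbb G_\sigma$ can be generated with error $o(1)$. For $\tau=0$ this completes the first direction.

For $\tau>0$, let $P_\sigma$ be the projection onto $\mathbb G\ominus\mathbb G_\sigma$, and let $B$ be its restriction to $\mathbb V$. Then $B=-P_\sigma D$ by Lemma 9(b). Each $\chi_u$ lies in $\mathbb G_\sigma$ for small $\sigma$. So $P_\sigma\to0$ strongly as $\sigma\to0$, and hence $\|B\|_{HS}\to0$.

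Complete the observation on $\mathbb G\ominus\mathbb G_\sigma$ by $\hat b+W'$, with fresh noise $W'$. Given the noise on $\mathbb G_\sigma$, this differs from the correct conditional law by the shift $\varepsilon_B$. The error is at most $K\|B\|_{HS}$, uniformly in $v$. Letting $\sigma\to0$ proves that $\delta(\mathcal R_n,\mathcal Z_n)\to0$.

*From (1.3) to the ranks.* Let $P$ be the projection onto $S\mathbb A=\mathbb G^\perp$, and let $B=-PD$ be its restriction to $\mathbb V$. By Lemma 9(a), the error in (5.7) is $\varepsilon_B=S\tilde a$ for a random $\tilde a\in\mathbb A$ with $\mathbb E\|\tilde a\|^2<\infty$. The law of $\tilde a$ depends on neither $v$ nor $n$.

Draw $a\sim\Lambda_m$, and complete the observation on $S\mathbb A$ by
$$\hat b+Sa+W'=Bv+S(a+\tilde a)+W'.$$
Condition on the noise on $\mathbb G$. Let $\tilde a^m$ be the projection of $\tilde a$ on the span of $\psi_1,\dots,\psi_m$ in each coordinate. Shifting $\Lambda_m$ by $\tilde a^m$ changes it by at most $K\|\tilde a\|/\sqrt m$ in Hellinger distance, because $\lambda_m$ has Fisher information $\pi^2/m$. Shifting $W'$ by $S(\tilde a-\tilde a^m)$ costs at most $K\|\tilde a-\tilde a^m\|$. We have thus generated $v+Sa+W$ on $\mathbb H$, with $a\sim\Lambda_m$ and error at most
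$$K\,\mathbb E\big[\,\|\tilde a\|/\sqrt m+\|\tilde a-\tilde a^m\|\,\big].\tag{5.8}$$
Lemma 10 with $\sigma=0$ turns this into a sample from $h_{c,a}$, with error $o(1)$. Its ranks have the law required by $\mathcal R_n$, whatever the value of $a$. The functions $\psi_k$, placed in each coordinate, form an orthonormal basis of $\mathbb A$, so (5.8) tends to zero as $m\to\infty$. Hence $\delta(\mathcal Z_n,\mathcal R_n)\to0$. ∎

### 5.3. Proof of Theorem 2

We adapt the sign-guessing problem of Brown and Zhang (1998). Fix $L\ge1$, and put $q=\lceil(Ln)^{1/d}\rceil$ and $N=q^d$. Let $\phi$ be smooth and supported in $(0,1)^d$, with $\|\phi\|_2=1$ and vanishing one-dimensional margins. For signs $\epsilon_k$, $k\in\{0,\dots,q-1\}^d$, put
$$c_\epsilon(x)=1+bN^{-1/2}\sum_k\epsilon_k\phi(qx-k).$$
As $s\vee1\le d/2$, all $c_\epsilon$ lie in $\Sigma_n$ for a small $b>0$ that does not depend on $L$. Draw the signs independently and uniformly. Say that a guess $\hat\epsilon$ succeeds if $T=N^{-1/2}\sum_k\epsilon_k\hat\epsilon_k>0$.

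For $c_0=1$, the space $S\mathbb A$ consists of additive functions, so the orthonormal functions $\sqrt N\phi(q\,\cdot-k)$ lie in $\mathbb G$. In $\mathcal Z_n$ we therefore see independent normal variables with means $b\sqrt n\,\epsilon_k/N$ and variance one. By the central limit theorem, guessing their signs succeeds with probability tending to $\Phi(b\sqrt{2/(\pi L)})$.

Now consider a full sample from $c_\epsilon$, which is at least as informative as its ranks. Let $n_k$ be the number of points in cell $k$. Given the sample, the signs are independent, with means at most $KbN^{-1/2}n_k$ in absolute value. So, for any guess, the conditional mean of $T$ is at most $Kbn/N\le Kb/L$, and its conditional variance tends to one uniformly. By the Berry–Esseen theorem, the success probability is at most $\Phi(Kb/L)+o(1)$. For large $L$ this is strictly smaller than the Gaussian value. ∎

### 5.4. Proof of Theorem 3

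We have $\|F_j'-1\|_{C^s}\le Km^{s+3/2}n^{-1/2}\le K$, and $(F_1,\dots,F_d)$ maps $Q_\tau$ into $Q_{\tau/2}$. So $\|\log h_{c,a}\|_{C^s(Q_\tau)}$ is bounded uniformly in $n$, $c$ and $a$.

A sample censored at level $\tau$ determines its points in $Q_\tau$ almost surely. Proposition 8 with $\sigma=\tau$, followed by Proposition 11(a), gives $\delta(\mathcal R_n,\mathcal G_n)\to0$.

If $\tau=0$, Proposition 11(b) produces a sample from $h_{c,a}$ out of the white noise, uniformly in $(c,a)$. Taking its ranks gives $\delta(\mathcal G_n,\mathcal R_n)\to0$. ∎

### 5.5. Proof of Theorem 4

The two subsamples are independent. By Theorem 3, we may replace $\mathbb Y$ by $2\sqrt{n'h_{c_n,a}}+W$, with $(a,W)$ independent of $\hat\theta$ and with $n'$ in place of $n$ in (2.1). Given $(\hat\theta,a)$, the process $\widehat W_n$ is then a white noise plus the drift
$$2\sqrt{n'}\,(I-\Pi_{\hat\theta})\Big\{\big(\sqrt{h_{c_n,a}}-\sqrt{c_n}\big)+\big(\sqrt{c_n}-\sqrt{c_{\theta_0}}\big)+\big(\sqrt{c_{\theta_0}}-\sqrt{c_{\hat\theta}}\big)\Big\}.$$

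We have $\|a_j\|_{C^1}=n^{o(1)}$, and $\sqrt{c_n}$ is bounded in $C^s(Q_{\tau/2})$ with $s>1$. Taylor's formula therefore gives
$$2\sqrt{n'}\big(\sqrt{h_{c_n,a}}-\sqrt{c_n}\big)=\sum_j\big(2a_j\partial_j\sqrt{c_n}+a_j'\sqrt{c_n}\big)+o(1)$$
on $Q_\tau$, uniformly in $a$. By interpolation, (C4) and (C5), $\|\sqrt{c_n}-\sqrt{c_{\hat\theta}}\|_{C^1(Q_\tau)}=O_p(n^{-\kappa})$ for some $\kappa>0$. So the right side equals $\sqrt{c_{\hat\theta}}\,S_{c_{\hat\theta}}a+o_p(1)$, and the first difference contributes $o_p(1)$ to the drift.

By (C4), the third difference lies in the range of $\Pi_{\hat\theta}$ up to $O_p(|\hat\theta-\theta_0|^2)=o_p(n^{-1/2})$. In the second, replacing $\sqrt{n'}$ by $\sqrt n$ costs $O(n^{1/4})\,o(n^{-1/4})$. The drift is therefore the stated one up to $o_p(1)$ in $L^2(Q_\tau)$, uniformly in $a$. ∎

### 5.6. Proof of Corollary 6

(a) Transfer tests through the kernels of Theorem 1, and multiply them by a factor $1-o(1)$ to restore the level. The formula is the Neyman–Pearson power in a Gaussian shift, since the projection of $v_c$ on $\mathbb G$ has norm $\min_a\|v_c-Sa\|$.

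(b) By Lemma 10 with $\sigma=0$ and $a=0$, and by sufficiency, the sample with known margins is asymptotically equivalent to $v_c+W$ on $\mathbb V$. In $\mathcal Z_n$ we observe, for all $g\in\mathbb V$,
$$\mathbb Y(g+Dg)=\langle v_c,g\rangle+W(g)+\langle\varepsilon,g\rangle,\tag{5.9}$$
where $\langle\varepsilon,g\rangle=W(Dg)$. By Lemma 9(b), $\varepsilon$ is a $\mathbb V$-valued random vector, independent of the noise on $\mathbb V$, and its law does not depend on $n$ or $c$.

By the Cameron–Martin theorem, the law of $W+\varepsilon$ is absolutely continuous with respect to that of $W$. Events of small probability under $v_c+W$ therefore have small probability under (5.9), uniformly in $v_c$. This proves one implication. The other holds because the ranks are a function of the sample.

(c) Put $\rho=r_n\sqrt{n/L_n}$. In the model $v_c+W$ on $\mathbb V$, the uniform mixture over the signs has likelihood ratio $\prod_ke^{-\rho^2/2}\cosh\{\rho W(\phi_k)\}$ under the null. Its logarithm converges in law to $N(-\mu^2/2,\mu^2)$, as in Ingster and Suslina (2003). Hence $\limsup\beta_n(A_n)\le\Phi(\mu-z_\alpha)$.

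Conversely, consider the statistic
$$(2L_n)^{-1/2}\sum_k\{\mathbb Y(\phi_k+D\phi_k)^2-1\}.$$
By (5.9), the terms that involve $\varepsilon$ contribute $O_p(L_n^{-1/2}+\rho)=o_p(1)$. So the statistic is asymptotically $N(0,1)$ under the null and $N(\mu,1)$ under the alternatives, uniformly in the signs. Apply (a). ∎

## Appendix A

For $d=1$ the next result is essentially Nussbaum's (1996) theorem. We follow his scheme of Poissonization, localization and blocking, with Lemma 12 in place of the Hungarian construction.

**Proposition 11.** *Let $s>d/2$, let $Q\subset[0,1]^d$ be a closed cube, and let $\mathcal H$ be a set of probability densities on $[0,1]^d$ with $\sup_{h\in\mathcal H}\|\log h\|_{C^s(Q)}<\infty$.*

*(a) From a sample of size $n$ from $h$, in which only the points in $Q$ are located, one can generate $2\sqrt{nh}+W$ on $L^2(Q)$, with total variation error tending to zero uniformly over $\mathcal H$.*

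*(b) If the members of $\mathcal H$ coincide outside $Q$, the sample is asymptotically equivalent to $2\sqrt{nh}+W$ on $L^2([0,1]^d)$.*

*Proof.* Fix $1/4<\kappa<s/(2s+d)$ and put $\eta=n^{-\kappa}$. Consider a Poisson process on $Q$ with intensity of order $nh$, or the corresponding white noise. In either model, piecewise polynomial projection estimators have uniform error $O_p((\log n/n)^{s/(2s+d)})$. Rounding to a finite net gives an estimator $\hat h$, with finitely many values in $\mathcal H$, such that $\sup_Q|\hat h-h|\le\eta$ with probability tending to one uniformly.

*Poissonization.* Put $k=\sqrt n\log n$. Poisson processes on $Q$ with intensities $kh$ and $k\hat h$ are at squared Hellinger distance $O(k\eta^2)\to0$. We can therefore raise the intensity of an observed process by $kh$, with vanishing error.

Starting from the sample, keep a Poisson$(n-k)$ number of points and raise the intensity to $nh$. Conversely, in case (b), raise the intensity from $nh$ to $(n+k)h$, add the part outside $Q$, whose law is known, and select $n$ points at random. In both directions enough points are available with probability tending to one. It remains to compare the Poisson process with intensity $nh$ and the white noise, both on $Q$.

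*Localization.* Each of these experiments is equivalent to two independent copies of itself, with $n/2$ in place of $n$. Compute $\hat h$ from one copy, and convert the other by a kernel designed for the neighbourhood of $\hat h$. Then exchange the roles of the copies. So it suffices to prove equivalence over $\{h\in\mathcal H:\sup_Q|h-h_0|\le\eta\}$, uniformly in $h_0\in\mathcal H$.

*Blocking.* Divide $Q$ into $q^d$ congruent blocks, with $q=\lceil(n\eta^2)^{1/d}\rceil$. Divide each block into $n^d$ congruent cells, with centres $x_i$. Since $h$ is Lipschitz, replacing it by $h(x_i)$ on each cell costs $O(n^{-1/2})$ in both experiments.

Put $g=\log(h/h_0)$ and $g_i=g(x_i)$, and let $p_i$ be $nh_0(x_i)$ times the cell volume. The sufficient statistics are independent, with laws Poisson$(p_ie^{g_i})$ in one experiment and $N(2\sqrt{p_ie^{g_i}},1)$ in the other. For large $n$ we have $p_i\le1$, $|g_i|\le K\eta$, and $\sum p_i\le K\eta^{-2}$ on each block.

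Fix a block. Under $h_0$, its two log-likelihood ratios are
$$\ell=\sum g_i(\nu_i-p_i)-\sum p_i(e^{g_i}-1-g_i),\qquad\ell'=\sum\gamma_i\sqrt{p_i}Z_i-\tfrac12\sum p_i\gamma_i^2,$$
where $\gamma_i=2(e^{g_i/2}-1)$, the $\nu_i$ are Poisson$(p_i)$ and the $Z_i$ are standard normal.

Since $q^{-s}\le\eta$, the function $g$, rescaled from the block to the unit cube, has $C^s$ norm at most $K\eta$. Extend it to a periodic function on a larger cube, with comparable norm. For $d/2<s'<s$, its Fourier coefficients satisfy $\sum_l(1+|l|)^{2s'}|\hat g_l|^2\le K\eta^2$, while $\sum_l(1+|l|)^{-2s'}<\infty$. Hence $g_i=\langle b,\phi_i\rangle$, where $|b|\le K\eta$, $|\phi_i|\le1$, and the $\phi_i$ do not depend on $h$. Their span has dimension at most $n^d$.

Couple $(\nu_i)$ and $(Z_i)$ by Lemma 12, independently across blocks. The deterministic parts of $\ell$ and $\ell'$ differ by $O(\eta)$, and $\sum p_i(\gamma_i-g_i)^2=O(\eta^2)$. Thus $\mathbb E(\ell-\ell')^2\le K_\varepsilon n^\varepsilon\eta^2$ for every $\varepsilon>0$. Moreover, $\mathbb Ee^{r\ell}$ and $\mathbb Ee^{r\ell'}$ are bounded for each fixed $r$. Splitting according to whether $e^{\ell\vee\ell'}\le n^\varepsilon$, and taking $r$ large, gives
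$$\mathbb E(e^{\ell/2}-e^{\ell'/2})^2\le K_\varepsilon n^{2\varepsilon}\eta^2 .$$

Summing over the blocks, the full likelihood ratios satisfy $\mathbb E(\sqrt L-\sqrt{L'})^2\le K_\varepsilon n^{1+2\varepsilon}\eta^4$. This tends to zero for small $\varepsilon$, so $\mathbb E|L-L'|\to0$ uniformly in $h$. The two conditional laws of the coupling do not depend on $h$, and as kernels they have error at most $\mathbb E|L-L'|$. ∎

## Appendix B

The proof below uses the martingale embedding method of Eldan, Mikulincer and Zhai (2020), with the operator norm in place of their trace bound.

**Lemma 12.** *Let $\nu_1,\dots,\nu_N$ be independent Poisson variables with means $p_i\le1$, and let $\phi_1,\dots,\phi_N$ lie in the unit ball of $\mathbb R^N$. There is a coupling with a standard normal vector $Z$ such that, for all $\varepsilon>0$ and $b\in\mathbb R^N$,*
$$\mathbb E\Big(\sum_i\langle b,\phi_i\rangle(\nu_i-p_i-\sqrt{p_i}Z_i)\Big)^2\le K_\varepsilon N^\varepsilon|b|^2 .$$

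*Proof.* By Skorokhod embedding (Hall and Heyde, 1980, Theorem A.1), we may write $\nu_i-p_i=B_i(T_i)$ for independent stopped Brownian motions, with $\mathbb ET_i=p_i$ and $\mathbb ET_i^r\le K_r\mathbb E|\nu_i-p_i|^{2r}\le K_r'$ for all $r\ge1$. Put
$$A_t=\sum_i\mathbf 1\{t<T_i\}\phi_i\phi_i^\top,\qquad\bar A_t=\mathbb EA_t.$$
On an enlarged space, the martingale $\sum_i\phi_iB_i(t\wedge T_i)$ equals $\int_0^tA^{1/2}dB$ for an $N$-dimensional Brownian motion $B$. The vector $G=\int_0^\infty\bar A^{1/2}dB$ has the law of $\sum\sqrt{p_i}Z_i\phi_i$. Draw $Z$ from its conditional law given that this sum equals $G$. By Itô's isometry, the expectation in the lemma is at most
$$|b|^2\int_0^\infty\mathbb E\|A_t^{1/2}-\bar A_t^{1/2}\|^2dt,\tag{B.1}$$
with $\|\cdot\|$ the operator norm.

Fix $t$ and drop it from the notation. For $\lambda\ge1$, put $E_\lambda=(\bar A+\lambda)^{-1/2}(A-\bar A)(\bar A+\lambda)^{-1/2}$. This is a sum of independent centred symmetric matrices of norm at most $1/\lambda$, and the sum of their second moments has norm at most $1/\lambda$. The matrix Bernstein inequality (Tropp, 2012, Theorem 1.4) gives
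$$\mathbb P(\|E_\lambda\|\ge x)\le2N\exp\{-\lambda x^2/(2+2x/3)\}.$$
Hence $(\mathbb E\|E_\lambda\|^2)^{1/2}\le K\lambda^{-1/2}\log(2N)$. Next,
$$A^{1/2}-\bar A^{1/2}=\frac1\pi\int_0^\infty\sqrt\lambda\,\{(\bar A+\lambda)^{-1}-(A+\lambda)^{-1}\}\,d\lambda .$$
The term in braces has norm at most $1/\lambda$, and at most $N/\lambda^2$. It also has norm at most $2\|E_\lambda\|/\lambda$. This follows from a Neumann series if $\|E_\lambda\|\le1/2$, and from the first bound otherwise. Use the three bounds on $(0,1)$, $(N^2,\infty)$ and $[1,N^2]$ respectively. Minkowski's inequality gives
$$\mathbb E\|A^{1/2}-\bar A^{1/2}\|^2\le K\log^4(2N).$$

The integrand in (B.1) is also at most $2\sum_i\mathbb P(T_i>t)\le K_rNt^{-r}$. Split the integral at $t=N^{\varepsilon/2}$ and take $r$ large. ∎
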